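\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sub-Gaussian Estimation of Fr\'echet Means in Polynomial Time:\\ Tree Space and Products of Hadamard Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
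In Euclidean spaces, a mean can be estimated in polynomial time with sub-Gaussian accuracy from heavy-tailed and contaminated data. For Fr\'echet means in curved spaces, the published estimators either come without an algorithm or multiply the total variance by the logarithm of the inverse error probability. We give a polynomial-time estimator with the Euclidean rate in two families of non-positively curved spaces of unbounded dimension. For products of arbitrarily many Hadamard manifolds of bounded dimension, the error is governed by the trace and the operator norm of the covariance at the Fr\'echet mean, with no lower bound on curvature and no bound on diameter. For the space of phylogenetic trees, the same bound holds at every mean tree, resolved or not, once the operator norm of the edge-length covariance is included. The estimator is an equilibrium of a tournament played with mixed strategies, which we relax to a convex program. Its analysis uses a second moment at the target point only. As a consequence, it also gives the sub-Gaussian rate in polynomial time for M-estimation with strongly convex losses, smooth or not, with no assumption on the gradient covariance away from the minimizer.
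\end{abstract}

\section{Introduction}

Let $(\cM,d)$ be a complete metric space of global non-positive curvature (NPC), and let $X$ be a random element of $\cM$ with law $P$ and finite second moment. The \emph{Fr\'echet mean} of $X$ is the unique minimizer $x^*$ of $x\mapsto\E\,d(x,X)^2$, and $\sigma^2=\E\,d(x^*,X)^2$ is its total variance \cite{Sturm}. We wish to estimate $x^*$ from $n$ independent copies of $X$, of which an adversary may replace a fraction $\varepsilon$. When $\cM=\R^p$ and $X$ has covariance $\Sigma$, the best error attainable with probability $1-\Delta$ is of order
\begin{equation}\label{rate}
\sqrt{\frac{\tr\Sigma}{n}}+\sqrt{\|\Sigma\|\Big(\frac{\log(1/\Delta)}{n}+\varepsilon\Big)} ;
\end{equation}
see \cite{LM19,LM21}. This is called \emph{sub-Gaussian performance}. Neither the confidence level nor the contamination multiplies the total variance $\tr\Sigma=\sigma^2$, which can exceed $\|\Sigma\|$ by a factor of $p$. Starting with Hopkins \cite{Hopkins}, a series of works showed that \eqref{rate} is attainable in polynomial time \cite{CFB,DL,DKP}.

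We prove analogues of this algorithmic result for two kinds of NPC spaces in which high-dimensional data arise.
\begin{itemize}
\item \emph{Products of many Hadamard manifolds of bounded dimension.} A diffusion tensor image has one $3\times3$ positive definite matrix at each voxel \cite{Fillard}. Word embeddings have been built in products of hyperbolic planes \cite{Tifrea}.
\item \emph{The space of phylogenetic trees} \cite{BHV}. It is a union of exponentially many orthants, it is not a manifold, and its curvature is not bounded below.
\end{itemize}

Yun and Park \cite{YP} extended the median-of-means tournament to NPC spaces. In finite dimension they obtained an error of order $\sigma\sqrt{\log(1/\Delta)/n}$ times an entropy factor. They left open the extension of sub-Gaussian performance, the treatment of contamination, and the design of an efficient algorithm. Kim, Park and Bhattacharya \cite{KPB} removed the entropy factor with a computable Fr\'echet median of means, but their error is still of order $\sigma\sqrt{\log(1/\Delta)/n}$. Bartl, Lugosi, Oliveira and Rico \cite{BLOR} proved a bound of the form \eqref{rate} in spaces with curvature bounded below, under a positivity condition on the hugging function. Their estimator solves a non-convex minimax problem for which no efficient algorithm is given, and their hypothesis excludes tree space. Recent bounds for the empirical Fr\'echet mean \cite{BBS,Schotz} are sharp in expectation, but that estimator is not robust.

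It is natural to try robust gradient descent, applying a Euclidean algorithm to the vectors $\log_xX_i$ at each iterate $x$. Analyses of this method need a bound on the gradient covariance at every point that may be visited \cite{Sever,Prasad,Gao}. In a curved space, the covariance at $x^*$ does not supply one: it can be bounded while the covariance at other points has operator norm of order $\sigma^2$ (Example~\ref{tripods}).

We instead treat the tournament as a zero-sum game. Each player proposes a point and discards a few observations, and the two points are compared on the observations that both players keep. We allow mixed strategies and then enlarge them to a convex set described by first and second moments. An equilibrium of the enlarged game can be computed in polynomial time. It does not lose to the player who proposes $x^*$ and discards the outliers, and this one comparison forces it to be close to $x^*$. Only the covariance at $x^*$ enters the argument, and the algorithm needs no knowledge of it.

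Theorem~\ref{general} states this principle in general, and Corollary~\ref{Mest} applies it to M-estimation. The main results are Theorem~\ref{product} for products of manifolds and Theorem~\ref{tree} for tree space. To our knowledge they give the first polynomial-time estimators with sub-Gaussian performance in these spaces. They do not settle the algorithmic question for all NPC spaces; Section~\ref{conclusion} lists what remains open.

Several ingredients have precedents. Minimax comparisons of robust loss differences appear in \cite{LL,BLOR}. Mixed equilibria of tournaments are the maximal lotteries of voting theory \cite{Fishburn}. Moment relaxations with variables that select the inliers are standard in Euclidean robust statistics \cite{HL,KSS}. The new steps are their combination into a single bilinear game and the geometric constructions of Section~\ref{verification}.

\section{Assumptions}

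Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$. We observe $X_1',\dots,X_n'$, where $X_i'\ne X_i$ for at most $\varepsilon n$ indices. The adversary may see the whole sample. Throughout, $\Delta\in(0,1)$ and
\begin{equation}\label{k}
k=\lceil 4\varepsilon n+32\log(4/\Delta)\rceil\le n/4,\qquad
R(\Sigma)=\sqrt{\frac{\tr\Sigma}{n}}+\sqrt{\frac{k\|\Sigma\|}{n}} .
\end{equation}
Thus $R(\Sigma)$ has the order of \eqref{rate}. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

The game is played on a convex set that stands in for $\cM$.

\begin{definition}
A \emph{lifting} consists of the following objects, computed from the observed data:
a compact convex set $K$ in a Euclidean space; continuous convex losses $\ell_1,\dots,\ell_n$ on $K$; and a convex cone $\cQ$ of polynomials of degree at most two that are nonnegative on $K$. We always include in $\cQ$ a polynomial $r^2-|y|^2$ with $r$ large enough, without further mention.
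\end{definition}

We make two assumptions, the second with a tolerance $\eta\ge0$.
\begin{itemize}
\item[(A1)] \emph{Score.} There is a non-random measurable map $g$ into a Euclidean space such that $g(X)$ has mean zero and finite covariance $\Sigma$.
\item[(A2)] \emph{Linearized variance inequality.} There are a set $G$ of at least $n-k/2$ indices, a point $y^*\in K$, and affine maps $\psi$ and $q$ with $q-|\psi|^2\in\cQ$, such that
\[
\ell_i(y)\ \ge\ \ell_i(y^*)-\eta+q(y)-2\ip{g(X_i)}{\psi(y)}\qquad\text{for all }i\in G,\ y\in K .
\]
\end{itemize}
One should think of $g(X)$ as $\log_{x^*}X$, of $\psi$ as $\log_{x^*}$, and of $q$ as the squared distance to $x^*$. The objects in (A2) may depend on the data. None of the objects in (A1) and (A2) is known to the algorithm.

\begin{example}\label{convex}
Let $\Theta\subset\R^p$ be compact and convex. Let $f(\theta,z)$ be a loss such that $f(\cdot,z)-\frac\mu2|\cdot|^2$ is convex and continuous for every $z$, where $\mu>0$. Let $\theta^*$ minimize $\E f(\cdot,X)$ over $\Theta$. Suppose that $h(X)$ is a subgradient of $f(\cdot,X)$ at $\theta^*$ that has finite covariance $\Sigma_h$ and satisfies the first-order condition $\ip{\E h(X)}{\theta-\theta^*}\ge0$ on $\Theta$. With $\Lambda>\max_\Theta|\theta|$, put
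\[
K=\{(\theta,s):\theta\in\Theta,\ |\theta|^2\le s\le\Lambda^2\},\qquad
\ell_i(\theta,s)=\tfrac2\mu f(\theta,X_i')+s-|\theta|^2,
\]
and let $\cQ$ be generated by $s-|\theta|^2$. By strong convexity, (A1) and (A2) hold with
\[
g=-(h-\E h(X))/\mu,\quad y^*=(\theta^*,|\theta^*|^2),\quad \psi=\theta-\theta^*,\quad q=s-2\ip{\theta}{\theta^*}+|\theta^*|^2,
\]
and with $G$ the set of uncorrupted indices.
\end{example}

\section{Mixed tournaments}

A \emph{pure strategy} is a pair $(y,w)$ with $y\in K$, $w\in[0,1]^n$ and $\sum_i(1-w_i)\le k$. The amount by which $(y,w)$ loses to $(y',w')$ is
\begin{equation}\label{pure}
\sum_{i=1}^n w_iw_i'\,\{\ell_i(y)-\ell_i(y')\}.
\end{equation}
For randomized players, the expectation of \eqref{pure} depends only on the means of $w_i$ and $w_i\ell_i(y)$ under each player's law. We keep some of the constraints that such means must satisfy. Fix $\bar L\ge1+\max_i\max_K|\ell_i|$.

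\begin{definition}\label{strategy}
A \emph{relaxed strategy} $\pi=(\pE,L)$ consists of a linear functional $\pE$ on polynomials of degree at most two in $(y,w)$, and a vector $L\in\R^n$, satisfying the following conditions for all $i$.
\begin{itemize}
\item[(R1)] $\pE1=1$, $\ \pE[w_i(1-w_i)]\ge0$, and $\pE h^2\ge0$ for every affine function $h(y,w)$.
\item[(R2)] For every affine function $h(y)$ that is nonnegative on $K$,
\[
\pE[w_ih]\ge0,\qquad \pE[(1-w_i)h]\ge0,\qquad \textstyle\sum_j\pE[(1-w_j)h]\le k\,\pE h .
\]
\item[(R3)] $\pE Q\ge0$ for every $Q\in\cQ$.
\item[(R4)] $\pE[w_ih]\le L_i\le\bar L$ for every affine function $h(y)$ with $h\le\ell_i$ on $K$.
\end{itemize}
The payoff is
\[
\Psi(\pi,\pi')=\sum_{i=1}^n\big(L_i\,\pE' w_i-L_i'\,\pE w_i\big).
\]
We call $\pi$ an \emph{$\eta$-equilibrium} if $\Psi(\pi,\pi')\le n\eta$ for every relaxed strategy $\pi'$.
\end{definition}

A pure strategy gives a relaxed one: let $\pE$ be evaluation at $(y,w)$ and let $L_i=w_i\ell_i(y)$. The payoff then equals \eqref{pure}. The relaxed strategies form a compact convex set, and $\Psi$ is bilinear and skew-symmetric. By the minimax theorem, a $0$-equilibrium exists.

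\begin{theorem}\label{general}
Assume (A1). There is an event of probability at least $1-\Delta/2$, depending only on $g(X_1),\dots,g(X_n)$, on which the following holds. For any lifting that satisfies (A2), every $\eta$-equilibrium satisfies
\[
(\pE q)^{1/2}\le1600\,R(\Sigma)+2\sqrt\eta .
\]
\end{theorem}

\begin{proposition}\label{compute}
Suppose that a ball contained in $K$, a ball containing $K$, and a Lipschitz constant for the $\ell_i$ are given. Suppose that membership in $K$ and the values of the $\ell_i$ can be approximated in polynomial time, and that (R3) is an explicit linear matrix inequality of polynomial size. Then, for $\eta>0$, an $\eta$-equilibrium can be computed in time polynomial in $n$, $\dim K$, $\log(1/\eta)$ and the bit length of the input.
\end{proposition}

In Example~\ref{convex} we have $|\pE\theta-\theta^*|^2\le\pE|\psi|^2\le\pE q$. This gives a first consequence.

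\begin{corollary}\label{Mest}
In the setting of Example~\ref{convex}, let $\hat\theta=\pE\theta$ for an $\eta$-equilibrium. With probability at least $1-\Delta$,
\[
|\hat\theta-\theta^*|\le\frac{1600}{\mu}R(\Sigma_h)+2\sqrt\eta .
\]
Under the oracle assumptions of Proposition~\ref{compute}, $\hat\theta$ is computable in polynomial time.
\end{corollary}

The corollary covers, for example, every ridge-regularized convex loss. The bound involves no dimension, no smoothness constant, and no gradient covariance at any point other than $\theta^*$.

\section{Verification of the assumptions}\label{verification}

\subsection{Products of Hadamard manifolds}\label{secproduct}

Let $\cM=\cM_1\times\dots\times\cM_m$ with $d^2=\sum_jd_j^2$, where each $\cM_j$ is a Hadamard manifold of dimension at most $D$. We regard $D$ as fixed and $m$ as large. The algorithm may compute distances and points on geodesics in each factor.

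First we remove remote observations. Let $b=\lfloor\varepsilon n\rfloor+\lceil\log_2(2/\Delta)\rceil$. Among the closed balls that are centered at an observation and contain at least $n-b$ observations, choose one of least radius. Replace every observation outside it by its center. Call the resulting points $Z_i=(Z_{i1},\dots,Z_{im})$, and let $\rho$ be their diameter.

Next we choose candidates in each factor. The \emph{inductive mean} of a sequence $z_1,z_2,\dots$ is defined by setting $s_1=z_1$ and letting $s_{t+1}$ be the point a fraction $1/(t+1)$ of the way from $s_t$ to $z_{t+1}$. Put $N=2(D+2)mn^2$. For each multiset of size $N$ with at most $D+1$ distinct members, all taken from $Z_{1j},\dots,Z_{nj}$, run the inductive mean cyclically through the multiset $N^3$ times. Let $Y_j$ be the set of final points. It has at most $\{n(N+1)\}^{D+1}$ elements.

Let $K$ be the product of the probability simplices on $Y_1,\dots,Y_m$, viewed inside its affine hull, and put
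\[
\ell_i(y)=\sum_{j}\sum_{a\in Y_j}y_{ja}\,d_j(a,Z_{ij})^2 .
\]
Let $\cQ$ be generated by the polynomials $\sum_ay_{ja}v_a^2-(\sum_ay_{ja}v_a)^2$, for $j\le m$ and $v\in\R^{Y_j}$. Then (R3) says that $\pE[y_jy_j^\top]\preceq\operatorname{diag}(\pE y_j)$ for each $j$.

\begin{proposition}\label{liftproduct}
Assumption (A1) holds with $g=\log_{x^*}$. Assumption (A2) holds with $\eta=\rho^2/n^2$ and $q(y)=\sum_{j,a}y_{ja}\,d_j(a,x_j^*)^2$. Moreover, $\rho\le4\sigma\sqrt n$ with probability at least $1-\Delta/2$.
\end{proposition}

\subsection{Tree space}\label{sectree}

Let $\cE$ be a finite set with a symmetric, irreflexive relation called \emph{conflict}. The associated \emph{orthant space} \cite{MOP} is
\[
\cM=\{x\in\R_+^{\cE}:\ x_ex_f=0\text{ whenever $e$ and $f$ conflict}\}.
\]
The distance $d$ is the infimum of the Euclidean lengths of polygonal paths in $\cM$, and $(\cM,d)$ is an NPC space. For tree space, $\cE$ is the set of splits of the leaves, two splits conflict if no tree contains both, and $x_e$ is the length of the edge $e$. Everything below holds for every orthant space in which conflicts can be tested in polynomial time. In particular, it holds for products of tree spaces.

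Let $\cA$ be the set of $\cE\times\cE$ matrices with nonnegative entries and operator norm at most one that vanish outside the conflicting pairs. For $z,u\in\R_+^{\cE}$ define
\[
c(z,u)=\max_{A\in\cA}z^\top Au,\qquad f(u,z)=|u-z|^2+2c(z,u).
\]
The function $c(z,\cdot)$ is convex. It is the value of a semidefinite program indexed by the supports of $z$ and $u$. The next statement is a variational form of the geodesic description of Owen and Provan \cite{OP}.

\begin{proposition}\label{distance}
For $x,z\in\cM$ we have $d(x,z)^2=f(x,z)$ and $|x-z|\le d(x,z)\le\sqrt2\,|x-z|$. The restriction of $c(z,\cdot)$ to the open orthant $\{u\ge0:\supp u=\supp x\}$ is differentiable. Its gradient $t_x(z)$ at $x$ satisfies $|t_x(z)|\le|x-z|$.
\end{proposition}

Let $\Sigma_x$ be the covariance matrix of the gradient of $\frac12d(\cdot,X)^2$ at $x$, taken along the open orthant that contains $x$. Equivalently, it is the covariance of $X_{\supp x}-t_x(X)$. Define
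\begin{equation}\label{nuomega}
\nu^2=\lim_{r\downarrow0}\ \sup_{d(x,x^*)\le r}\|\Sigma_x\|,\qquad \omega^2=\|\operatorname{Cov}(X)\|,
\end{equation}
where in the second formula $X$ is regarded as a vector of edge lengths. Both $\nu$ and $\omega$ are at most $\sigma$.

Call $x^*$ \emph{resolved} if its support is a maximal conflict-free set. In that case $\nu^2=\|\Sigma_{x^*}\|$, and $\Sigma_{x^*}$ is the covariance of $\log_{x^*}X$ that appears in the central limit theorem \cite{BLO}. At an unresolved tree, $\nu$ takes into account the directional limits of the logarithm map studied in \cite{BL}.

The main geometric step is the construction of a Euclidean score whose covariance is controlled by \eqref{nuomega}. The difficulty is that the inequality below must hold for vectors $u$ that are not trees.

\begin{proposition}\label{score}
There is a measurable map $g:\cM\to\R^{\cE}$ such that $g(X)$ has mean zero and covariance $\Sigma$ with
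\[
\tr\Sigma\le16\sigma^2,\qquad\|\Sigma\|\le\nu^2+5\omega^2,
\]
and such that, for $P$-almost every $z$,
\begin{equation}\label{scoreineq}
f(u,z)\ge f(x^*,z)+|u-x^*|^2-2\ip{g(z)}{u-x^*}\qquad\text{for all }u\in\R_+^{\cE}.
\end{equation}
\end{proposition}

For $\cE'\subset\cE$ and $\Lambda>\max_i|X_i'|$, the \emph{lifting over $\cE'$} is given by
\[
K=\{(u,s):u\in\R_+^{\cE'},\ |u|^2\le s\le\Lambda^2\},\qquad \ell_i(u,s)=f(u,X_i')+s-|u|^2,
\]
with $\cQ$ generated by $s-|u|^2$. We will take $\cE'$ to be the set of observed splits, so that $\dim K$ is polynomial even though $\cE$ is exponentially large.

\begin{example}\label{tripods}
Let $\cM$ be a product of $m$ tripods with legs $a,b,c$. Independently in each factor and with equal probabilities, let $X$ lie either at distance $2$ on leg $a$ or at distance $1$ on another leg. One fair coin, shared by all factors, decides whether that other leg is $b$ or $c$. Then every coordinate of $x^*$ lies at distance $1/2$ on leg $a$, and $\nu^2=9/4$, while $\sigma^2=9m/4$. Conditioning on the coin shows that $\|\Sigma_x\|\ge m/4$ whenever all coordinates of $x$ lie in the interior of leg $b$. So the covariance at $x^*$ does not control the covariance elsewhere. The same conditioning gives $\omega^2\ge m/16$, so $\omega$ can be much larger than $\nu$.
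\end{example}

\section{Estimation of Fr\'echet means}

\subsection{Products of Hadamard manifolds}

Compute an $\eta$-equilibrium for the lifting of Section~\ref{secproduct}, with $\eta=\rho^2/n^2$. For each $j$, let $\hat x_j$ minimize $\sum_{a\in Y_j}(\pE y_{ja})\,d_j(a,\cdot)^2$ over $Y_j$. Put $\hat x=(\hat x_1,\dots,\hat x_m)$. If $\rho=0$, then $\hat x$ is the common value of the $Z_i$.

\begin{theorem}\label{product}
Let $\cM$ be a product of $m$ Hadamard manifolds of dimension at most $D$. Assume only that $\sigma<\infty$ and that \eqref{k} holds. Let $\Sigma$ be the covariance of $\log_{x^*}X$. Then, with probability at least $1-\Delta$,
\[
d(\hat x,x^*)\le C\left\{\frac{\sigma}{\sqrt n}+\sqrt{\|\Sigma\|\Big(\frac{\log(4/\Delta)}{n}+\varepsilon\Big)}\right\},
\]
where $C$ is a universal constant. The estimator depends only on the observations, $\varepsilon$ and $\Delta$. It is computed with $(nm)^{O(D)}$ arithmetic operations and evaluations of distances and geodesics in the factors.
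\end{theorem}

Neither the error nor the number of operations depends on the curvature or on the spread of the data. The constant $C$ does not depend on $D$ or $m$.

\subsection{Tree space}

Let $\cE'$ be the set of splits that occur in $X_1',\dots,X_n'$. Compute an $\eta$-equilibrium for the lifting over $\cE'$, and put $\bar u=\pE u$. Give each split $e\in\cE'$ the weight $\bar u_e^2$. Find a vertex cover of the conflict graph on $\cE'$ whose weight is at most twice the minimum; this takes linear time \cite{BE}. Setting the coordinates of $\bar u$ in the cover to zero gives a tree $\hat x$.

\begin{theorem}\label{tree}
Let $\cM$ be tree space or any other orthant space. Assume only that $\sigma<\infty$ and that \eqref{k} holds, and let $\eta>0$. With probability at least $1-\Delta$,
\begin{equation}\label{treebound}
d(\hat x,x^*)\le C\left\{\frac{\sigma}{\sqrt n}+(\nu+\omega)\sqrt{\frac{\log(4/\Delta)}{n}+\varepsilon}\right\}+8\sqrt\eta ,
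\end{equation}
where $C$ is a universal constant. The estimator is computed in time polynomial in the bit length of the observed trees and in $\log(1/\eta)$.
\end{theorem}

There is no restriction on the number of leaves, on the number of topologies, or on the position of $x^*$. If $x^*$ is resolved and its edges are not too short, a second tournament removes $\omega$.

\begin{corollary}\label{second}
Suppose that $x^*$ is resolved and that all its edges are longer than the right side of \eqref{treebound}. Compute an $\eta$-equilibrium for the lifting over $\supp\hat x$, and let $\tilde x=\pE u$. Then, with probability at least $1-\Delta$,
\[
d(\tilde x,x^*)\le1600\,R(\Sigma_{x^*})+2\sqrt\eta .
\]
\end{corollary}

\begin{remark}
These rates cannot be improved in terms of the parameters that appear in them. A product of $m$ non-trivial Hadamard manifolds contains a convex copy of $\R^m$. Tree space contains arbitrarily large Euclidean balls inside a maximal orthant, and for laws on such a ball $\nu^2=\omega^2=\|\operatorname{Cov}(X)\|$. The Euclidean lower bounds for the three terms of \eqref{rate} therefore apply; see \cite{DLLO,LM21}.
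\end{remark}

\section{Concluding remarks}\label{conclusion}

The mixed tournament turns robust estimation of a Fr\'echet mean into one convex program, provided that the variance inequality at $x^*$ can be linearized in polynomially many variables. Those variables must be chosen without knowing $x^*$. In a product of manifolds they are indicators of candidate points, and in tree space they are edge lengths.

We have not found such a linearization for a single hyperbolic space of high dimension, or for positive definite matrices of large size. In those cases the running time in Theorem~\ref{product} is exponential in the dimension. We also do not know whether $\omega$ can be removed from Theorem~\ref{tree} in polynomial time without the hypothesis of Corollary~\ref{second}. Finally, our constants are large and our algorithm relies on the ellipsoid method, so a practical solver for the game would be valuable.

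\appendix

\section{Proofs of theorems}

\subsection{Proof of Theorem~\ref{general}}

We first show that most of the scores are well behaved. The lemma is a version of the stability conditions in \cite{SCV,DKP}, and the Gaussian rounding in its proof follows \cite{DL}. Write $g_i=g(X_i)$ and $\tau=200\,nR(\Sigma)/k$.

\begin{lemma}\label{stable}
With probability at least $1-\Delta/2$, there is $w^0\in[0,1]^n$ with $\sum_i(1-w_i^0)\le k/2$ that has the following property. Whenever $0\le w\le w^0$ and $\sum_i(1-w_i)\le k$,
\[
\Big\|\sum_iw_ig_ig_i^\top\Big\|\le\frac{k\tau^2}{2},\qquad\Big|\sum_iw_ig_i\Big|\le\frac{5k\tau}{4}.
\]
\end{lemma}

\begin{proof}
We may assume $\Sigma\neq0$. With $t=\log(4/\Delta)$, the definitions give
\begin{equation}\label{sizes}
\sqrt{n\tr\Sigma}\le k\tau/200,\qquad n\|\Sigma\|\le k\tau^2/200^2,\qquad t\le k/32 .
\end{equation}
We use Bousquet's inequality \cite[Theorem 12.5]{BLM} in the following form. Let $S$ be the supremum of $\sum_i\{\phi(g_i)-\E\phi(g_i)\}$ over a separable class with $|\phi-\E\phi|\le B$ and variances at most $s^2$. Then $S\le2\E S+s\sqrt{2nt}+\frac43Bt$ with probability at least $1-e^{-t}$.

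Let $\chi$ be the projection of $\R$ onto $[-\tau,\tau]$, so that $|a-\chi(a)|\le a^2/(4\tau)$. Apply the inequality to the classes $\chi(\ip v\cdot)$ and $\chi(\ip v\cdot)^2$, indexed by unit vectors $v$. By symmetrization and contraction, $\E S$ is at most $2\sqrt{n\tr\Sigma}$ for the first class and at most $4\tau\sqrt{n\tr\Sigma}$ for the second. Hence, with probability at least $1-\Delta/2$, for all unit $v$,
\begin{align}
\sum_i\chi(\ip v{g_i})&\le\frac{n\|\Sigma\|}{\tau}+4\sqrt{n\tr\Sigma}+\sqrt{2nt\|\Sigma\|}+\frac83\tau t\le\frac{k\tau}{8},\label{first}\\
\sum_i\chi(\ip v{g_i})^2&\le n\|\Sigma\|+8\tau\sqrt{n\tr\Sigma}+\tau\sqrt{2nt\|\Sigma\|}+\frac43\tau^2t\le\frac{k\tau^2}{8}.\label{secondm}
\end{align}
The last inequality in each line uses \eqref{sizes}.

Let $M\succeq0$ have trace one, and let $\gamma\sim N(0,M)$. A standard normal variable $\zeta$ satisfies $\E\min(\zeta^2,1)\ge1/2$. Therefore \eqref{secondm} gives
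\[
\sum_i\min(g_i^\top Mg_i,\tau^2)\le2\,\E_\gamma\sum_i\chi(\ip\gamma{g_i})^2\le2\,\E_\gamma\max(1,|\gamma|^2)\,\frac{k\tau^2}{8}\le\frac{k\tau^2}{2}.
\]
So at most $k/2$ indices have $g_i^\top Mg_i>\tau^2$, and the remaining terms sum to at most $k\tau^2/2$. Apply the minimax theorem to the bilinear function $\sum_iw_ig_i^\top Mg_i$. It gives a single $w^0$ with $\sum_i(1-w_i^0)\le k/2$ for which this sum is at most $k\tau^2/2$ for all $M$. This proves the first bound for every $0\le w\le w^0$. For the second bound, \eqref{first} gives, for unit $v$,
\[
\sum_iw_i\ip v{g_i}\le\sum_i\chi(\ip v{g_i})+k\tau+\frac1{4\tau}\sum_iw_i\ip v{g_i}^2\le\frac{5k\tau}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Work on the event of Lemma~\ref{stable}. Put $w_i^*=w_i^0$ for $i\in G$ and $w_i^*=0$ otherwise. Then $(y^*,w^*)$ is a pure strategy, which we call $\pi^*$. Let $\pi=(\pE,L)$ be an $\eta$-equilibrium, and put $V=\pE q$.

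The right side of the inequality in (A2) is an affine minorant of $\ell_i$. By (R4),
\begin{equation}\label{basic}
n\eta\ \ge\ \Psi(\pi,\pi^*)\ \ge\ -n\eta+\sum_iw_i^*\,\pE[w_iq]-2\sum_iw_i^*\,\pE[w_i\ip{g_i}{\psi}] .
\end{equation}
Since $q\ge|\psi|^2\ge0$ on $K$, condition (R2) gives
\[
\sum_iw_i^*\,\pE[w_iq]\ \ge\ V\sum_iw_i^*-\sum_i\pE[(1-w_i)q]\ \ge\ (n-2k)V\ \ge\ nV/2 .
\]
By (R1), the Cauchy--Schwarz inequality holds for $\pE$ on affine functions. By (R1)--(R3),
\[
|\pE\psi|^2\le\pE|\psi|^2\le V,\qquad\sum_i\pE(1-w_i)^2\le\sum_i\pE(1-w_i)\le k .
\]
Together with Lemma~\ref{stable}, these facts give
\begin{align*}
\sum_iw_i^*\,\pE[w_i\ip{g_i}\psi]
&=\Big\langle\sum_iw_i^*g_i,\pE\psi\Big\rangle-\sum_iw_i^*\,\pE[(1-w_i)\ip{g_i}\psi]\\
&\le\frac{5k\tau}{4}\sqrt V+\sqrt k\,\Big(\sum_iw_i^*\,\pE\ip{g_i}\psi^2\Big)^{1/2}
\le\Big(\frac54+\frac1{\sqrt2}\Big)k\tau\sqrt V .
\end{align*}
Substituting in \eqref{basic} yields $nV/2\le4k\tau\sqrt V+2n\eta$. Hence $\sqrt V\le8k\tau/n+2\sqrt\eta$, which is the claim.
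\end{proof}

\subsection{Proofs of Theorems~\ref{product} and~\ref{tree} and of Corollary~\ref{second}}

\begin{proof}[Proof of Theorem~\ref{product}]
We have $\tr\Sigma=\sigma^2$. By Theorem~\ref{general} and Proposition~\ref{liftproduct}, with probability at least $1-\Delta$,
\[
(\pE q)^{1/2}\le1600R(\Sigma)+8\sigma/\sqrt n .
\]
By (R2), $\pE y_j$ is a probability vector on $Y_j$. Let $V_j$ be the mean of $d_j(\cdot,x_j^*)^2$ under this vector, so that $\sum_jV_j=\pE q$. Some point of $Y_j$ lies within $\sqrt{V_j}$ of $x_j^*$. Its root mean square distance to the law $\pE y_j$ is at most $2\sqrt{V_j}$, and by minimality the same is true of $\hat x_j$. Thus $d_j(\hat x_j,x_j^*)\le3\sqrt{V_j}$, and so $d(\hat x,x^*)\le3(\pE q)^{1/2}$.

For the running time, divide the losses by $\rho^2$. They then take values in $[0,m]$, and the tolerance becomes $1/n^2$. The sets $Y_j$ have size $(nm)^{O(D)}$, so Proposition~\ref{compute} applies.
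\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
We verify (A2), taking $G$ to be the uncorrupted indices and $g$ from Proposition~\ref{score}. Let $z$ be any observed tree. Deleting the coordinates of $x^*$ outside $\cE'$ does not increase $f(\cdot,z)$. Indeed, it leaves $\ip z\cdot$ unchanged and does not increase $|\cdot|$ or $c(z,\cdot)$. If the resulting vector $u$ has $|u|>\Lambda$, shrink it radially to norm $\Lambda$. This does not increase $f(\cdot,z)$ either, because
\[
\frac{\partial}{\partial a}f(au,z)\ge2|u|\,(a|u|-|z|)\ge0\qquad\text{when }a|u|\ge\Lambda .
\]
Call the final vector $u^*$, and put $y^*=(u^*,|u^*|^2)$. Then $\ell_i(y^*)\le f(x^*,X_i)$ for $i\in G$. By \eqref{scoreineq}, (A2) holds almost surely with
\[
\psi=u-x^*,\qquad q=s-2\ip u{x^*}+|x^*|^2 .
\]
Theorem~\ref{general} now gives $|\bar u-x^*|\le1600R(\Sigma)+2\sqrt\eta$ with probability at least $1-\Delta/2$.

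The set $\cE'\setminus\supp x^*$ is a vertex cover of weight at most $|\bar u-x^*|^2$. Hence $|\hat x-\bar u|\le\sqrt2\,|\bar u-x^*|$. By Proposition~\ref{distance},
\[
d(\hat x,x^*)\le\sqrt2\,(1+\sqrt2)\,|\bar u-x^*|\le4\,|\bar u-x^*| .
\]
The bounds on $\Sigma$ in Proposition~\ref{score} give \eqref{treebound}. The running time follows from Proposition~\ref{compute}, since $c(X_i',\cdot)$ is evaluated by a semidefinite program of polynomial size.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{second}]
Let $S=\supp x^*$. The preceding proof shows that \eqref{treebound} holds with probability at least $1-\Delta/2$. On that event $\supp\hat x\supset S$, and so $\supp\hat x=S$ by maximality.

For $u\in\R_+^S$, convexity of $c(z,\cdot)$ gives \eqref{scoreineq} with $g(z)=z_S-t_{x^*}(z)-x^*$. This score has mean zero, because $x^*$ is an interior minimizer on its orthant, and it has covariance $\Sigma_{x^*}$. As before, (A2) holds with $u^*$ obtained by shrinking $x^*$ if necessary. A second application of Theorem~\ref{general} completes the proof, since $d$ is Euclidean on $\R_+^S$.
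\end{proof}

\section{Proofs of propositions}

\subsection{Proof of Proposition~\ref{compute}}

Identify a relaxed strategy with $L$ and the values of $\pE$ on the non-constant monomials. The set $\Pi$ of relaxed strategies lies in an explicit ball.

It also contains an explicit ball. The pure strategies contain a full-dimensional ball. Perturbing the uniform law on that ball by small quadratic densities realizes all moment vectors in an explicit neighborhood. All these moment vectors satisfy (R1)--(R3), and they satisfy (R4) whenever each $L_i$ lies in $[\bar L-1,\bar L]$.

Each constraint in Definition~\ref{strategy} is a linear matrix inequality, or says that a linear image of $\pi$ lies in the cone over $K$ or in the cone over the epigraph of some $\ell_i$. So weak membership in $\Pi$ can be decided in polynomial time.

We now use \cite[Theorem 4.3.13]{GLS}. It states that a convex function given by approximate values can be approximately minimized in polynomial time over a convex body given by a weak membership oracle and by inner and outer balls. A first application evaluates the convex function $\pi\mapsto\max_{\pi'\in\Pi}\Psi(\pi,\pi')$. A second application minimizes this function, whose minimum is zero. Moving the output slightly towards the center of the inner ball makes it exactly feasible. \qed

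\subsection{Proof of Proposition~\ref{liftproduct}}

The first-order condition at $x^*$ gives $\E\log_{x^*}X=0$, which is (A1).

Put $j_0=\lceil\log_2(2/\Delta)\rceil$. Each $X_i$ lies farther than $\sigma\sqrt n$ from $x^*$ with probability at most $1/n$. The probability that more than $j_0$ of them do so is at most $1/(j_0+1)!\le\Delta/2$. Otherwise at least $n-b$ observations lie within $\sigma\sqrt n$ of $x^*$. The chosen ball then has radius at most $2\sigma\sqrt n$, so $\rho\le4\sigma\sqrt n$.

Let $G=\{i:Z_i=X_i\}$. Its complement has at most $\varepsilon n+b\le k/2$ elements. Put $\psi(y)=(\sum_ay_{ja}\log_{x_j^*}a)_{j\le m}$. Expanding in orthonormal coordinates shows that $q-|\psi|^2\in\cQ$. The logarithm map of a Hadamard manifold is $1$-Lipschitz, so
\[
d_j(a,z)^2\ge d_j(x_j^*,z)^2+d_j(x_j^*,a)^2-2\ip{\log_{x_j^*}z}{\log_{x_j^*}a}.
\]
Averaging over $a$ and summing over $j$ gives
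\[
\ell_i(y)\ge d(x^*,X_i)^2+q(y)-2\ip{g(X_i)}{\psi(y)}\qquad\text{for }i\in G .
\]
To complete (A2), it suffices to find, for each $j$, a point $a_j\in Y_j$ with
\begin{equation}\label{dominate}
d_j(a_j,Z_{ij})^2\le d_j(x_j^*,Z_{ij})^2+\frac{\rho^2}{mn^2}\qquad\text{for all }i .
\end{equation}
We may then take $y^*$ to be the vertex of $K$ corresponding to $(a_1,\dots,a_m)$.

Fix $j$ and drop it from the notation. Let $a$ minimize $\max_i\{d(\cdot,Z_i)^2-d(x^*,Z_i)^2\}$. The minimum is at most zero. Moreover, $0$ lies in the convex hull of the vectors $\log_aZ_i$, since otherwise some direction would decrease every term. By Carath\'eodory's theorem, $a$ is a weighted Fr\'echet mean of at most $D+1$ of the $Z_i$.

Round the weights to multiples of $1/N$, and let $a'$ be the new weighted mean. Fr\'echet means are $1$-Lipschitz for the $1$-Wasserstein distance \cite[Theorem 6.3]{Sturm}, so $d(a,a')\le(D+1)\rho/N$.

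Let $s_t$ be the cyclic inductive means of the corresponding multiset. We estimate them as in \cite{LP}. The points $a$, $a'$ and $s_t$ all lie within $\rho$ of every $Z_i$. The CN inequality of \cite{Sturm} gives
\[
(t+1)\,d(s_{t+1},a')^2\le t\,d(s_t,a')^2+d(z_{t+1},a')^2-\tfrac{t}{t+1}\,d(s_t,z_{t+1})^2 .
\]
For $c\ge1$ and $cN\le t<(c+1)N$, we have $d(s_t,s_{cN})\le\rho/c$. The last two terms are then at most
\[
d(z_{t+1},a')^2-d(z_{t+1},s_{cN})^2+3\rho^2/c .
\]
Over one pass, the differences of squared distances have a non-positive sum, because $a'$ is the mean of the multiset. The first pass contributes at most $N\rho^2$. After $N^3$ passes, the final point $a_j$ therefore satisfies
\[
d(a_j,a')^2\le\rho^2\,\frac{4+9\log N}{N^3}\le\frac{\rho^2}{N^2}.
\]
Thus $d(a_j,a)\le(D+2)\rho/N=\rho/(2mn^2)$, which implies \eqref{dominate}. \qed

\subsection{Proof of Proposition~\ref{distance}}

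Products of vectors are taken coordinatewise. Given $z,u\in\R_+^{\cE}$, call an ordered pair $(e,f)$ \emph{active} if $e$ and $f$ conflict and $z_eu_f>0$.

\begin{lemma}\label{dual}
There are $A\in\cA$, vanishing outside the active pairs, and $\lambda,\mu\in\R_+^{\cE}$ such that:
\begin{itemize}
\item[(i)] $\lambda_e\mu_f\ge1$ for every active pair, with equality if $A_{ef}>0$;
\item[(ii)] $Au=\lambda z$ and $A^\top z=\mu u$;
\item[(iii)] $c(z,u)=z^\top Au=\sum_e\lambda_ez_e^2=\sum_f\mu_fu_f^2$.
\end{itemize}
If $z=u$, we may take $A$ symmetric and $\lambda=\mu$.
\end{lemma}

\begin{proof}
Set $\lambda_e=0$ if $e$ is not the first entry of an active pair, and $\mu_f=0$ if $f$ is not the second entry of one. In the remaining variables, minimize $\sum\lambda_ez_e^2+\sum\mu_fu_f^2$ subject to $\log\lambda_e+\log\mu_f\ge0$ on the active pairs. In logarithmic coordinates, the objective is strictly convex, the constraints are linear, and the sublevel sets are compact. So there is a unique minimizer. Its Lagrange multipliers $\beta_{ef}\ge0$ vanish on slack constraints and satisfy
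\[
\sum_f\beta_{ef}=\lambda_ez_e^2,\qquad\sum_e\beta_{ef}=\mu_fu_f^2 .
\]
Put $A_{ef}=\beta_{ef}/(z_eu_f)$ on the active pairs. This gives (i), (ii) and the last two equalities in (iii).

By (i) and (ii), $A^\top Au=u$ on the non-zero columns of $A$. A nonnegative matrix with a positive eigenvector of eigenvalue one has spectral radius one. Hence $\|A\|\le1$.

For any $A'\in\cA$ and any $u'\ge0$ with the same support as $u$, (i) gives
\begin{equation}\label{weak}
z^\top A'u'\le(\sqrt\lambda\,z)^\top A'(\sqrt\mu\,u')\le\tfrac12\sum\lambda_ez_e^2+\tfrac12\sum\mu_fu_f'^2 .
\end{equation}
Taking $u'=u$ proves (iii). If $z=u$, uniqueness gives $\lambda=\mu$, and we may symmetrize $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{distance}]
Apply Lemma~\ref{dual} to $(z,x)$. Since $z,x\in\cM$, every active pair has $e\in\supp z\setminus\supp x$ and $f\in\supp x\setminus\supp z$. These two sets are disjoint. It follows that
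\[
0\le c(z,x)\le\tfrac12|x-z|^2,\qquad|A^\top z|\le|x-z|,\qquad\|A+A^\top\|\le1 .
\]

The quadratic form $|v|^2-2v^\top Av$ is therefore positive semidefinite. It equals $|v|^2$ on the direction of any segment in $\cM$. So the seminorm that it defines, evaluated at $z-x$, is a lower bound for the length of any polygonal path from $z$ to $x$. This gives $d(x,z)^2\ge|x-z|^2+2c(z,x)$.

For the reverse inequality, define a path on $[0,1]$ as follows. Interpolate linearly on the common support. Use the coordinate $z_e\{1-(1+\lambda_e)t\}_+$ for $e\in\supp z\setminus\supp x$, and the coordinate $x_f\{1-(1+\mu_f)(1-t)\}_+$ for $f\in\supp x\setminus\supp z$. Two such coordinates can be positive at the same time only if $\lambda_e\mu_f<1$. By (i), the path stays in $\cM$. The integral of its squared speed is
\[
|x-z|^2+\sum\lambda_ez_e^2+\sum\mu_fx_f^2=f(x,z),
\]
and this bounds its squared length.

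Finally, on the open orthant of $x$, the function $c(z,u')$ lies between $z^\top Au'$ and the right side of \eqref{weak}. Both bounds are attained at $u'=x$, and both have gradient $\mu x$ there. Hence $c(z,\cdot)$ is differentiable on that orthant, with $t_x(z)=\mu x=A^\top z$.
\end{proof}

\subsection{Proof of Proposition~\ref{score}}

We regard $t_x(z)$ as a vector in $\R^{\cE}$ supported on $\supp x$. The next lemma replaces an arbitrary nonnegative vector by a tree that is at least as good for every $z$. It also gives an explicit linear functional that witnesses this.

\begin{lemma}\label{retract}
Let $u\in\R_+^{\cE}$. There are $x\in\cM$ with $x\le u$, and $B\in\cA$ whose columns indexed by $\supp x$ vanish, such that the following hold with $p(z)=t_x(z)+B^\top z$.
\begin{itemize}
\item[(a)] $|u-x|\le\sqrt2\,|u-x'|$ for all $x'\in\cM$.
\item[(b)] For each $z\in\cM$, there is $A'\in\cA$ with $p(z)=A'^\top z$.
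\item[(c)] For each $z\in\cM$, $\ \ip{p(z)-z}{u}\ge c(z,x)-\ip zx$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{dual} to $(u,u)$. It gives a symmetric $W\in\cA$ and a vector $\kappa$ with $Wu=\kappa u$. We have $\kappa_e\kappa_f\ge1$ for conflicts within $\supp u$, with equality if $W_{ef}>0$.

Split $\supp u$ into the sets $I$, $H$ and $J$ on which $\kappa<1$, $\kappa=1$ and $\kappa>1$, respectively. No member of $I$ conflicts with a member of $I\cup H$. Put $x=(1-\kappa)u$ on $I$ and $x=0$ elsewhere, so that $x\in\cM$. Let $B$ be $W$ with the rows outside $I\cup H$ set to zero. If $W_{ef}>0$ and $f\in I$, then $e\in J$. So the columns of $B$ indexed by $I$ vanish.

(a) Let $v=u-x=\min(\kappa,1)\,u$. The symmetric nonnegative matrix with entries $W_{ef}u_eu_f\min(\kappa_e,\kappa_f)$ has row sums $v_e^2$. Each of its non-zero entries has at least one index outside $\supp x'$. Hence
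\[
|v|^2\le2\sum_{e\notin\supp x'}v_e^2\le2\,|u-x'|^2 .
\]

(b) Let $A,\lambda,\mu$ be given by Lemma~\ref{dual} for $(z,x)$, so that $t_x(z)=A^\top z=\mu x$. The non-zero rows of $A$ are indexed outside $I\cup H$, and its non-zero columns are indexed in $I$. Thus $A$ and $B$ occupy disjoint rows and disjoint columns, and $A'=A+B$ belongs to $\cA$.

(c) From $Wu=\kappa u$, and from $u=x+\kappa u$ on $I$, we get
\[
\ip{B^\top z}{u}=\ip z{u-x}-\sum_{e\in J}z_eu_e,\qquad
\ip{t_x(z)}{u}=c(z,x)+\sum_{f\in I}\mu_fx_f\kappa_fu_f .
\]
It remains to prove that
\begin{equation}\label{key}
\sum_{e\in J}z_eu_e\le\sum_{f\in I}\mu_fx_f\kappa_fu_f .
\end{equation}
Put $h_f=\{\mu_f\kappa_f/(1-\kappa_f)\}^{1/2}$ for $f\in I$. The right side of \eqref{key} equals $|hx|^2$.

Fix $e\in J$ with $z_e>0$. There is some $f$ with $W_{ef}>0$, and every such $f$ has $\kappa_f=1/\kappa_e$ and so lies in $I$. It follows that $(Wx)_e=(\kappa_e-1)u_e$ and that $\lambda_e>0$. Also $(Ax)_e=\lambda_ez_e$. Every $f\in I$ that conflicts with $e$ has $\mu_f\ge1/\lambda_e$ and $\kappa_f\ge1/\kappa_e$, and therefore $h_f^2\ge1/\{\lambda_e(\kappa_e-1)\}$. Consequently
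\[
z_eu_e=\frac{(Ax)_e\,(Wx)_e}{\lambda_e(\kappa_e-1)}\le\big(A(hx)\big)_e\,\big(W(hx)\big)_e .
\]
Sum over $e$ and use the Cauchy--Schwarz inequality with $\|A\|,\|W\|\le1$. This gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{score}]
If $\omega=0$, then $X=x^*$ almost surely and we take $g=0$. Otherwise choose $r>0$ so small that $4r\le\sigma$, and that $\|\Sigma_x\|\le\nu^2+\omega^2$ whenever $d(x,x^*)\le4r$.

Consider the maps $p$ that Lemma~\ref{retract} produces from vectors $u\ge0$ with $|u-x^*|\le r$. Let $\mathcal D$ be their closed convex hull in $L^2(P;\R^{\cE})$. By (b), every $p\in\mathcal D$ satisfies, almost surely,
\begin{equation}\label{feasible}
|p(X)|\le|X|,\qquad\ip{p(X)}{u}\le c(X,u)\quad\text{for all }u\ge0 .
\end{equation}
In particular, $\mathcal D$ is weakly compact.

\emph{Covariance bounds.} Let $p$ be one of the generating maps, with tree $x$ and $I=\supp x$. By (a) and Proposition~\ref{distance}, $d(x,x^*)\le4r$. Put $\xi=X-p(X)$. The coordinates of $\xi$ in $I$ have covariance $\Sigma_x$. Its other coordinates are those of $X-B^\top X$, whose covariance has norm at most $4\omega^2$. By the Cauchy--Schwarz inequality,
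\[
\|\operatorname{Cov}\xi\|\le\|\Sigma_x\|+4\omega^2\le\nu^2+5\omega^2 .
\]
Since $\tr\operatorname{Cov}X\le\E|X-x^*|^2\le\sigma^2$ and $|t_x(X)|\le|X-x|$, we also have
\[
(\tr\operatorname{Cov}\xi)^{1/2}\le2\sigma+(\E|X-x|^2)^{1/2}\le3\sigma+4r\le4\sigma .
\]
The square roots of the norm and of the trace of the covariance are continuous seminorms on $L^2$. So both bounds hold for every $p\in\mathcal D$.

\emph{Choice of $p$.} The set $T=\{\E[p(X)-X]:p\in\mathcal D\}$ is compact and convex. On $\R_+^{\cE}$, define the convex function
\[
\Gamma(u)=|u|^2+2\max_{v\in T}\ip vu+\E|X|^2 .
\]
By \eqref{feasible}, $\Gamma(u)\le\E f(u,X)$. Now let $|u-x^*|\le r$, and let $x$ be the tree given by Lemma~\ref{retract}. By (c), the inequality $|u|\ge|x|$, and Proposition~\ref{distance},
\[
\Gamma(u)\ge\E f(x,X)=\E\,d(x,X)^2\ge\E f(x^*,X)\ge\Gamma(x^*).
\]
Hence $x^*$ is a local, and so a global, minimizer of $\Gamma$. Taking $u=x^*$ also shows that $\Gamma(x^*)=\E f(x^*,X)$.

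By the first-order condition at $x^*$, some $v\in T$ attains the maximum in $\Gamma(x^*)$ and satisfies
\[
\ip{x^*+v}{u-x^*}\ge0\qquad\text{for all }u\ge0 .
\]
Choose $p\in\mathcal D$ with $v=\E[p(X)-X]$. Then $\E\ip{p(X)}{x^*}=\E\,c(X,x^*)$. In view of \eqref{feasible}, $\ip{p(X)}{x^*}=c(X,x^*)$ almost surely.

Put $g(z)=z-p(z)+v$. Then $g(X)$ has mean zero and satisfies the two covariance bounds. For $P$-almost every $z$ and all $u\ge0$,
\begin{align*}
f(u,z)-f(x^*,z)&\ge|u|^2-|x^*|^2+2\ip{p(z)-z}{u-x^*}\\
&=|u-x^*|^2+2\ip{x^*+v}{u-x^*}-2\ip{g(z)}{u-x^*}.
\end{align*}
The middle term is nonnegative, which proves \eqref{scoreineq}.
\end{proof}

\end{document}
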